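# A short proof that the permanent can be approximated beyond the Bethe bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narang and Perkins, and independently Anari, proved that the permanent of a nonnegative $n\times n$ matrix can be approximated within a factor $(\sqrt2-\varepsilon)^n$ in deterministic polynomial time. We give a short, elementary proof. It yields the factor $1.3^n$ and, by changing one parameter, the factor $c^n$ for any fixed $c>1$. The algorithm is unconstrained gradient descent on the classical matrix-scaling objective with one added term.

## 1. Introduction

### Known results

A *$c^n$-approximation* of the permanent is a number $f$ with $f\le\operatorname{per}A\le c^nf$. Randomized algorithms approximate the permanent of a nonnegative matrix to any relative accuracy [10]. In deterministic polynomial time, Linial, Samorodnitsky and Wigderson [12] achieved $c=e$, and Gurvits and Samorodnitsky [8] achieved $c=2$. Anari and Rezaei [2] achieved $c=\sqrt2$, which is the limit of the Bethe approximation.

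The main theorem of Narang and Perkins [13, Theorem 1.1], proved independently by Anari [1], is that some $c=\sqrt2-\varepsilon$ is achievable. Dong and Jain [6] then obtained every fixed $c>1$. Independently, Kudria, Luo and Majid [11] obtained the factor $\exp(O(n(\log\log n)^2/\log n))$, the best we know of.

We prove the following.

**Theorem.** *Fix an integer $\lambda\ge1$. There is a deterministic polynomial-time algorithm that, given $A\in\mathbb R_{\ge0}^{n\times n}$, outputs $W$ with*
$$
\operatorname{per}A\ \le\ W\ \le\ \exp\Big(\frac{2n}{\sqrt\lambda}+\frac{5n}{\lambda}\Big)\operatorname{per}A .
$$

For rational input, the number of bit operations is polynomial in the input length. For real input, the number of arithmetic operations and comparisons is polynomial in $n$.

For $\lambda=100$ the factor is $e^{n/4}<1.3^n$, so $f=W/1.3^n$ is a $1.3^n$-approximation. This is the theorem of Narang and Perkins with $\varepsilon=\sqrt2-1.3>0.11$.

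### What is new

The contribution is the proof. The guarantee is already known from [6, 11], and the degree of our polynomial running time is large.

The proofs in [1, 13] rest on the two-sided Bethe bound and on a structural analysis of the matrices for which it is nearly tight. We use neither. Like [6, 11], we follow Gamarnik and Katz [7] in replacing the permanent by a sum over all matchings, and we choose the weights by optimization.

Our simplification is to **normalize the rows and vary only the $n$ column factors, with no constraint on the column sums**. This removes much of the machinery of [6, 11], even when their parameters are held fixed.

* **The objective.** In [11] it is a nonsmooth function of all the edge weights. It contains a maximum over perfect matchings and is subject to a budget at every vertex. Ours is smooth and unconstrained.
* **The bound on the optimum.** The proof in [11] uses subgradient optimality conditions, an auxiliary matrix, a weighted Cauchy–Schwarz inequality, joint convexity and an integration. The proof in [6] uses entropy duality and an integration. Here the equation "gradient $=0$" substitutes directly into the matching recursion, and a first-derivative test finishes the proof (Lemma 3).
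* **The algorithm.** In [6] a convex surrogate is built by polynomial interpolation and Hessian estimates. In [11] a projected subgradient method is run in a box, which must be shown to contain a good point. Here row sums alone control the recursion, so every column scaling is admissible. Plain descent suffices, in exact rational arithmetic.

Several ingredients are borrowed. Lemma 1 is due to Heilmann and Lieb [9], and it is used to control unmatched vertices in [5, 6, 11]. Lemma 2 is a crude form of the correlation decay of Bayati et al. [3]. Tracking the optimum as $\lambda$ varies, the error scale $n/\sqrt\lambda$, and descent with estimated edge probabilities all appear in [11]. The preprocessing in Section 5 follows [6, 12].

Everything is proved below, except for the textbook bipartite matching algorithms used in the preprocessing. Logarithms are natural unless marked otherwise, and $\|\cdot\|$ is the Euclidean norm.

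## 2. The matching recursion

View a nonnegative $n\times n$ matrix $B$ as edge weights on the complete bipartite graph $G$ whose vertices are the rows and the columns. The letters $i,k$ denote rows, and $j,l$ denote columns. For an induced subgraph $H$ and a vertex $v$ of $H$, put
$$
Z_H=\sum_{M\text{ a matching of }H}\ \prod_{e\in M}B_e,\qquad p_H(v)=\frac{Z_{H-v}}{Z_H}.
$$
The empty matching contributes $1$. If a matching of $H$ is drawn with probability proportional to its weight, then $p_H(v)$ is the probability that $v$ is unmatched. Write $Z(B)=Z_G$, and let $P_{ij}=B_{ij}Z_{G-i-j}/Z_G$ be the probability that the random matching of $G$ contains $ij$.

Splitting the matchings according to the partner of $v$ gives
$$
\frac1{p_H(v)}=1+\sum_{e=vw\in E(H)}B_e\,p_{H-v}(w). \tag{1}
$$
Applying (1) twice gives a recursion for the rows alone:
$$
p_H(i)=\Bigg(1+\sum_{l\in H}\frac{B_{il}}{1+\sum_{k\in H-i}B_{kl}\,p_{H-i-l}(k)}\Bigg)^{-1}. \tag{2}
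$$
The row probabilities determine $Z(B)$ and $P$. Let $G_i$ be $G$ with rows $1,\dots,i-1$ deleted. By telescoping and by (1), respectively,
$$
Z(B)=\prod_{i=1}^n\frac1{p_{G_i}(i)},\qquad
P_{ij}=\frac{B_{ij}\,p_{G-j}(i)}{1+\sum_kB_{kj}\,p_{G-j}(k)}. \tag{3}
$$
If every row of $B$ has sum $\lambda$, then (1) and (3) give
$$
\frac1{1+\lambda}\le p_H(i)\le1,\qquad 1\le Z(B)\le(1+\lambda)^n,\qquad P_{ij}\le B_{ij}. \tag{4}
$$

**Lemma 1.** *For every row $i$ and column $j$ of $H$, we have $p_{H-j}(i)\ge p_H(i)$.*

*Proof.* Induct on the number of rows of $H$. Deleting $j$ removes one term from the outer sum in (2). By induction it can only increase the probabilities in the remaining inner sums, which are empty if $H$ has one row. Neither change decreases the right side of (2). ∎

**Lemma 2.** *Fix an integer $\lambda\ge1$. Given a nonnegative rational $B$ with all row sums $\lambda$, one can compute in polynomial time rationals $\hat Z$ and $\hat P_{ij}$ with*
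$$
Z(B)\le\hat Z\le e^{n/\lambda}Z(B),\qquad P_{ij}\le\hat P_{ij}\le(1+\lambda^{-2})P_{ij}.
$$

*Proof.* Put $p^{(0)}_H(i)=1$, and define $p^{(d+1)}$ by substituting $p^{(d)}$ into the right side of (2). We claim that
$$
p_H(i)\le p^{(d)}_H(i)\le(1+\delta_d)\,p_H(i),\qquad\text{where }\ \delta_d=\lambda\Big(\frac{\lambda}{1+\lambda}\Big)^d .
$$
For $d=0$ this follows from (4). For the inductive step, let $S\le\lambda$ be the outer sum in (2), and let $S'$ be its value after the substitution. Each inner denominator is multiplied by a factor in $[1,1+\delta_d]$, so $S'\le S\le(1+\delta_d)S'$. Hence
$$
1\le\frac{p_H^{(d+1)}(i)}{p_H(i)}=\frac{1+S}{1+S'}\le1+\delta_d\frac{S'}{1+S'}\le1+\delta_{d+1}.
$$

Choose a constant $d=d(\lambda)$ with $\delta:=\delta_d\le1/(3\lambda^2)$. Then $p^{(d)}_H(i)$ is an arithmetic formula of polynomial size in the entries of $B$, so it can be evaluated exactly in polynomial time.

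Substitute $p^{(d)}$ into (3). The first result lies between $(1+\delta)^{-n}Z(B)$ and $Z(B)$, and the second is within a factor $1+\delta$ of $P_{ij}$. Multiply them by $(1+\delta)^n$ and $1+\delta$, respectively. The lemma follows because $(1+\delta)^n\le e^{n/\lambda}$ and $(1+\delta)^2\le1+\lambda^{-2}$. ∎

## 3. A good scaling exists

Until Section 5, assume that the entries of $A$ are integers in $[1,K]$. For $z\in\mathbb R^n$, multiply column $j$ by $e^{z_j}$ and normalize the rows:
$$
r_i(z)=\sum_jA_{ij}e^{z_j},\qquad R_{ij}(z)=\frac{A_{ij}e^{z_j}}{r_i(z)}.
$$
For real $\lambda>0$, define
$$
U(\lambda,z)=\log\frac{Z(\lambda R(z))}{\lambda^n}+\sum_i\log r_i(z)-\sum_jz_j .
$$
The last two terms form the classical matrix-scaling objective. Scaling a row or a column scales the permanent by the same factor, so
$$
e^{U(\lambda,z)}=\frac{Z(\lambda R(z))}{\operatorname{per}(\lambda R(z))}\,\operatorname{per}A\ \ge\ \operatorname{per}A. \tag{5}
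$$
For fixed $z$ the fraction tends to $1$ as $\lambda\to\infty$, since the perfect matchings give the leading term of $Z(\lambda R)$.

Adding a constant to every $z_j$ does not change $U$. We may therefore minimize over the closed set $X=\{z:\max_jz_j=0\}$. On this set every $r_i\ge1$, and always $Z\ge1$, so
$$
U(\lambda,z)\ge\sum_j|z_j|-n\log\lambda\ \ge\ \|z\|-n\log\lambda\qquad(z\in X). \tag{6}
$$
In particular, $U(\lambda,\cdot)$ attains its minimum.

For the weights $B=\lambda R(z)$, write
$$
a_i=p_G(i)=1-\sum_jP_{ij},\qquad b_j=p_G(j)=1-\sum_iP_{ij}.
$$
We have $\partial\log Z/\partial\log B_{ij}=P_{ij}$ and $\partial\log r_i/\partial z_j=R_{ij}$. Since $\log B_{ij}=\log(\lambda A_{ij})+z_j-\log r_i$, the chain rule gives
$$
\frac{\partial U}{\partial z_j}=\sum_ia_iR_{ij}-b_j,\qquad
\lambda\frac{\partial U}{\partial\lambda}=-\sum_jb_j. \tag{7}
$$

The next lemma is the heart of the proof.

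**Lemma 3.** *For every $\lambda>0$, we have $\ \min_zU(\lambda,z)\le\log\operatorname{per}A+2n/\sqrt\lambda$.*

*Proof.* Fix $\Lambda>\lambda$. By (6), the function
$$
V(\mu,z)=U(\mu,z)-\frac{2n}{\sqrt\mu}
$$
attains its minimum over $[\lambda,\Lambda]\times\mathbb R^n$ at some point $(\mu,z)$. At that point the derivatives in $z$ vanish, so $\sum_ia_iR_{ij}=b_j$ by (7). Now (1) and Lemma 1 give, for every column $j$,
$$
\frac1{b_j}=1+\mu\sum_iR_{ij}\,p_{G-j}(i)\ \ge\ 1+\mu\sum_iR_{ij}\,a_i=1+\mu b_j .
$$
Thus $b_j<1/\sqrt\mu$. By (7) again,
$$
\mu\frac{\partial V}{\partial\mu}=\frac n{\sqrt\mu}-\sum_jb_j>0 .
$$
At a minimum this is possible only at the left endpoint $\mu=\lambda$. Therefore
$$
U(\lambda,z)-\frac{2n}{\sqrt\lambda}\le V(\Lambda,0)\le U(\Lambda,0).
$$
So $\min U(\lambda,\cdot)\le U(\Lambda,0)+2n/\sqrt\lambda$ for every $\Lambda>\lambda$. Finally, $U(\Lambda,0)\to\log\operatorname{per}A$ as $\Lambda\to\infty$. ∎

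## 4. Finding a good scaling

Fix the integer $\lambda\ge1$ and write $U(z)=U(\lambda,z)$. Suppose that all $e^{z_j}$ are rational. Apply Lemma 2 to $B=\lambda R(z)$, and imitate the gradient formula (7):
$$
\hat a_i=1-\sum_j\hat P_{ij},\qquad \hat b_j=1-\sum_i\hat P_{ij},\qquad g_j=\sum_i\hat a_iR_{ij}-\hat b_j. \tag{8}
$$

**Lemma 4.** *We have $\|g\|\le n$, and for every $z'\in\mathbb R^n$,*
$$
U(z')\ge U(z)+\langle g,z'-z\rangle-n/\lambda .
$$

*Proof.* By (4), $\sum_j\hat P_{ij}\le(1+\lambda^{-2})\frac\lambda{1+\lambda}\le1$, so $\hat a_i\ge0$. The numbers $g_j+1=\sum_i(\hat a_iR_{ij}+\hat P_{ij})$ are therefore nonnegative, and they sum to $n$. Hence $\|g\|^2=\sum_j(g_j+1)^2-n\le n^2$.

Use primes for quantities evaluated at $z'$, and put
$$
\Delta_j=z'_j-z_j,\qquad\rho_i=\log\frac{r_i'}{r_i},\qquad\theta_{ij}=\log\frac{R'_{ij}}{R_{ij}}=\Delta_j-\rho_i .
$$
Let $M$ be the random matching for the weights $\lambda R$. Jensen's inequality gives
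$$
\log\frac{Z(\lambda R')}{Z(\lambda R)}=\log\mathbb E\,e^{\sum_{ij\in M}\theta_{ij}}\ge\sum_{i,j}P_{ij}\theta_{ij},
\qquad
\rho_i=\log\sum_jR_{ij}e^{\Delta_j}\ge\sum_jR_{ij}\Delta_j .
$$
By Lemma 2 and (4), $0\le\hat P_{ij}-P_{ij}\le R_{ij}/\lambda$. Also $\theta_{ij}\le R'_{ij}/R_{ij}$. So
$$
\sum_{i,j}(\hat P_{ij}-P_{ij})\theta_{ij}\le\sum_{i,j}\frac{R'_{ij}}\lambda=\frac n\lambda .
$$
Combining these inequalities, and using $\hat a_i\ge0$ in the last step,
$$
\begin{aligned}
U(z')-U(z)+\frac n\lambda
&\ge\sum_{i,j}\hat P_{ij}(\Delta_j-\rho_i)+\sum_i\rho_i-\sum_j\Delta_j\\
&=\sum_i\hat a_i\rho_i-\sum_j\hat b_j\Delta_j\ \ge\ \langle g,\Delta\rangle. \qquad∎
\end{aligned}
$$

### The algorithm

Put $D=n\lceil\log_2((1+\lambda)nK)\rceil$ and $N=\lambda D$. Let $[x]$ denote $x$ rounded toward zero to an integer. The algorithm stores the rational numbers $y_j=e^{z_j}$.

> Start with $y=(1,\dots,1)$, and repeat the following $3N^3$ times.
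>
> 1. Compute $r_i=\sum_jA_{ij}y_j$ and $R_{ij}=A_{ij}y_j/r_i$.
> 2. Apply Lemma 2 to $\lambda R$, and record the number $\hat Z\,\lambda^{-n}\prod_ir_i\big/\prod_jy_j$.
> 3. Compute $g$ by (8), and replace each $y_j$ by $y_j\,(1+N^{-2})^{-[Ng_j]}$.
>
> Output the smallest recorded number $W$.

**Running time.** Since $|g_j|\le n$, each $y_j$ is always an integer power of $1+N^{-2}$ with exponent at most $3nN^4$ in absolute value. So all inputs to Lemma 2 have polynomial bit length, and the running time is polynomial in $n$ and $\log K$.

**Accuracy.** The number recorded at $z$ lies between $e^{U(z)}$ and $e^{U(z)+n/\lambda}$. Let $z^*\in X$ minimize $U$. We claim that in some round
$$
U(z)\le U(z^*)+3n/\lambda . \tag{9}
$$
Together with (5) and Lemma 3, this gives
$$
\operatorname{per}A\le W\le\exp\Big(\frac{2n}{\sqrt\lambda}+\frac{4n}\lambda\Big)\operatorname{per}A. \tag{10}
$$

We prove (9) by the standard argument for subgradient descent (see [4, §3.1]). By (6) and (4), the starting point $0$ is within distance $D$ of $z^*$:
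$$
\|z^*\|\le U(z^*)+n\log\lambda\le U(0)+n\log\lambda\le n\log\big((1+\lambda)nK\big)\le D .
$$
Step 3 replaces $z$ by $z-\alpha\tilde g$, where $\tilde g_j=[Ng_j]/N$ and $\alpha=N\log(1+N^{-2})$. These satisfy
$$
\|\tilde g\|\le n,\qquad\|\tilde g-g\|\le\frac nN,\qquad\frac1{2N}\le\alpha\le\frac1N\le\frac1{\lambda n}.
$$
Suppose that $\|z-z^*\|\le D$ and that (9) fails at $z$. Lemma 4 with $z'=z^*$ gives $\langle g,z-z^*\rangle\ge2n/\lambda$. Hence
$$
\langle\tilde g,z-z^*\rangle\ge\frac{2n}\lambda-\frac{nD}N=\frac n\lambda,
$$
and so
$$
\|z-\alpha\tilde g-z^*\|^2-\|z-z^*\|^2\le-\frac{2\alpha n}\lambda+\alpha^2n^2\le-\frac{\alpha n}{\lambda}\le-\frac1{2\lambda N}.
$$
In particular, the next point is also within distance $D$ of $z^*$. If (9) failed in all $3N^3$ rounds, the squared distance would fall by at least $3N^2/(2\lambda)>D^2$, which is impossible. This proves (9), and hence (10).

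## 5. Arbitrary nonnegative matrices

Let $A$ be any nonnegative matrix. If its support has no perfect matching, output $0$. Otherwise, scale its rows and columns by known positive factors to obtain a matrix $C$ with $\operatorname{per}C\ge1$ and entries at most an integer $L$, as follows.

* For rational input, clear denominators and let $L$ be the largest entry.
* For real input, use the Hungarian method [14, Chapter 17]. Given a weighted bipartite graph with a perfect matching, it finds vertex potentials whose sum on each edge is at least the weight of that edge, with equality on some perfect matching. It uses polynomially many additions, subtractions and comparisons. Apply it to the weights $\log A_{ij}$ on the support of $A$, working multiplicatively so that no logarithm is computed. This gives a scaling $C$ with entries at most $L=1$ and a perfect matching of ones.

It suffices to approximate $\operatorname{per}C$. Put
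$$
m=\lambda\,n!\,(L+1)^n,\qquad A'_{ij}=\lfloor mC_{ij}\rfloor+1 .
$$
For real input, the floors are found by binary search. The entries of $A'$ are integers in $[1,K]$ with $K=mL+1$, and $\log K$ is polynomial in $n$ and $\log L$.

Let $J$ be the all-ones matrix. Then $C\le A'/m\le C+J/m$ entrywise. Since $\operatorname{per}(C+tJ)$ is a polynomial in $t$ with nonnegative coefficients,
$$
\operatorname{per}C\le\frac{\operatorname{per}A'}{m^n}\le\operatorname{per}C+\frac{\operatorname{per}(C+J)}m\le\operatorname{per}C+\frac1\lambda\le e^{n/\lambda}\operatorname{per}C .
$$
Run the algorithm of Section 4 on $A'$, divide its output by $m^n$, and undo the scaling. By (10), the result lies between $\operatorname{per}A$ and $\exp(2n/\sqrt\lambda+5n/\lambda)\operatorname{per}A$. This proves the Theorem. ∎

## References

1. N. Anari, *Beyond the Bethe approximation of the permanent*, arXiv:2608.28031 (2026).
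2. N. Anari and A. Rezaei, *A tight analysis of Bethe approximation for permanent*, FOCS 2019; SIAM J. Comput. 54 (2025).
3. M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali, *Simple deterministic approximation algorithms for counting matchings*, STOC 2007.
4. S. Bubeck, *Convex optimization: algorithms and complexity*, Found. Trends Mach. Learn. 8 (2015).
5. P. Csikvári, *Matchings in vertex-transitive bipartite graphs*, Israel J. Math. 215 (2016).
6. D. Dong and V. Jain, *A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix*, arXiv:2609.11049 (2026).
7. D. Gamarnik and D. Katz, *A deterministic approximation algorithm for computing the permanent of a 0,1 matrix*, J. Comput. System Sci. 76 (2010), 879–883.
8. L. Gurvits and A. Samorodnitsky, *Bounds on the permanent and some applications*, FOCS 2014.
9. O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.
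10. M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, J. ACM 51 (2004), 671–697.
11. S. Kudria, J. Luo and M. Majid, *Subexponential approximation of the permanent in deterministic polynomial time*, arXiv:2609.10516 (2026).
12. N. Linial, A. Samorodnitsky and A. Wigderson, *A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents*, Combinatorica 20 (2000), 545–568.
13. I. Narang and W. Perkins, *Structural corrections to the Bethe approximation of the permanent*, arXiv:2608.31061 (2026).
14. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
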